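# A short proof of the Cometx–Ouhabaz theorem on Littlewood–Paley–Stein functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cometx and Ouhabaz proved that the vertical Littlewood–Paley–Stein functional of a Schrödinger operator $L$ is bounded on $L^p$ if and only if $\{\sqrt t\,\nabla e^{-tL}\}$ is $\mathcal R$-bounded. They also showed that these conditions imply bounds for functionals built from sequences of multipliers. We obtain both directions of the equivalence from one pointwise identity and Stein's $g$-function inequality. We obtain the multiplier bounds from one pointwise inequality, which follows from Plancherel's theorem. No theorem about $\mathcal R$-bounded families is used, and the hypotheses on the multipliers are weakened.

## 1. Statements

Let $M$ be a complete Riemannian manifold, $\Delta\ge0$ its Laplacian and $0\le V\in L^1_{\rm loc}(M)$. Let $L=\Delta+V$ be the operator of the form $\int|\nabla u|^2+V|u|^2$. The semigroup $P_t=e^{-tL}$ is positive and contractive on every $L^q$. Let $\Gamma$ be either $\nabla$ or multiplication by $\sqrt V$. Put

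$$
T_t=\sqrt t\,\Gamma P_t,\qquad T_*f=\sup_{t>0}|T_tf|,
$$

$$
Hf=\Big(\int_0^\infty|\Gamma P_tf|^2dt\Big)^{1/2},\qquad
S_\phi f=\Big(\int_0^\infty|\Gamma\phi(tL)f|^2dt\Big)^{1/2}.
$$

The value $\phi(0)$ is irrelevant, because $\Gamma$ vanishes on $\ker L$.

Fix $1<p<\infty$. For a finite family of functions write

$$
\|(f_k)\|_p=\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p .
$$

Constants never depend on the size of the family. The set $\{T_t:t>0\}$ is *$\mathcal R$-bounded* on $L^p$ if

$$
\mathbb E\Big\|\sum_k r_kT_{t_k}f_k\Big\|_p\le C\,\mathbb E\Big\|\sum_k r_kf_k\Big\|_p
$$

for all $t_k$ and $f_k$, where the $r_k$ are independent random signs.

**Theorem 1.** *The following are equivalent.*

- **(a)** *$H$ is bounded on $L^p$.*
- **(b)** *$\{T_t:t>0\}$ is $\mathcal R$-bounded on $L^p$.*
- **(c)** *$\|(T_*f_k)\|_p\le C\|(f_k)\|_p$ for all finite families $(f_k)$.*

Let $\theta_p=\arcsin|1-2/p|$. Fix $\omega\in(\theta_p,\pi/2)$ and $\delta>1/2$. Let $\mathcal F$ be the space of holomorphic functions on $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$ with

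$$
\|\phi\|_{\mathcal F}=\sup_{z\in\Sigma_\omega}(1+|z|)^\delta|\phi(z)|<\infty .
$$

**Theorem 2.**

1. *For any nonzero $\psi\in\mathcal F$, boundedness of $S_\psi$ on $L^p$ is equivalent to (a)–(c).*
2. *If (a)–(c) hold, then for all $\phi_k\in\mathcal F$,*
$$
\|(S_{\phi_k}f_k)\|_p\le C\sup_k\|\phi_k\|_{\mathcal F}\,\|(f_k)\|_p .
$$
3. *Suppose in addition that the volumes of balls satisfy $v(x,\lambda r)\le C\lambda^Nv(x,r)$ for $\lambda\ge1$, and that the heat kernel of $\Delta$ is at most $Cv(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}$. Let $\sigma>N|\frac12-\frac1p|+1$. Then for all $\phi_k\in W^{\sigma,2}(\mathbb R)$ supported in $[\frac12,2]$,*
$$
\|(S_{\phi_k}f_k)\|_p\le C\sup_k\|\phi_k\|_{W^{\sigma,2}}\,\|(f_k)\|_p .
$$

**Proposition 3.** *If $1<p\le2$, then (a) always holds.*

These statements contain Theorems 3.1, 4.1 and 4.3 of Cometx and Ouhabaz [CO]. Their Theorem 3.1 is (a)⇔(b). Their Theorem 4.1 follows by taking $\phi_k=m_kF$ in part 2, since $\|m_kF\|_{\mathcal F}\le\|m_k\|_{H^\infty(\Sigma_\omega)}\|F\|_{\mathcal F}$. Their Theorem 4.3 follows from part 3. Proposition 3 makes the last two unconditional for $p\le2$.

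## 2. Earlier proofs and what is new

### Earlier work

Le Merdy [LM] and Haak and Kunstmann [HK] proved abstract criteria of this type in control theory, in terms of resolvents.

The simplest proof of (a)⇔(b) that I know is Ouhabaz's streamlined version [O, §2] of the proof in [CO]. It treats the two directions by different methods. For (b)⇒(a) it uses integration by parts, a lemma of Weis and a square function estimate. For (a)⇒(b) it uses a computation with Rademacher sums and the theorem that $\{P_t\}$ and $\{tLP_t\}$ are $\mathcal R$-bounded.

For the resolvent or the Poisson semigroup, the analogue of (a)⇒(b) follows from Cauchy–Schwarz; see for example [CDLY, §2]. That argument needs an integral of $P_t$ against an $L^2(dt)$ density, so it does not apply to $P_t$ itself.

For sequences of holomorphic multipliers, [CO] passes to resolvents, discretises and randomises twice. It then applies Pisier's contraction property and the Kalton–Weis theorem on $\mathcal R$-boundedness of the $H^\infty$ calculus. For compactly supported multipliers it uses a theorem of Deleaval and Kriegler.

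For $V=0$ and $p\le2$, condition (b) also follows from the recent Riesz transform theorem of Chen, Jiang, Li and Li [CJLL]. That theorem does not cover $p>2$, the range in which (a) and (b) can fail.

### What is new

1. **One argument gives both directions.** The first equality in (5) below, which is just Tonelli's theorem, reduces (a)⇒(b) to the same estimate as (b)⇒(a). This removes the Rademacher computation and the $\mathcal R$-boundedness of $\{P_t\}$ and $\{tLP_t\}$. The half (b)⇒(a) is essentially that of [CO, O], with the needed case of Weis's lemma proved here.

2. **One pointwise inequality gives all the multiplier bounds.** Inequality (8) replaces the passage to resolvents, the double randomisation, Pisier's property, and the Kalton–Weis and Deleaval–Kriegler theorems. The use of the Mellin transform to reduce maximal and square functions to imaginary powers goes back to Cowling [C] and Meda [Me]; see also [KW]. Here it is used to compare two vertical functionals with each other.

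3. **The conclusions are stronger.** The assumptions on $F'$ and $m_k'$ in [CO, Theorem 4.1] disappear. The Sobolev threshold drops from $N|\frac12-\frac1p|+\frac32$ to $N|\frac12-\frac1p|+1$. We also get condition (c). Sharma and Sikora [SS] used its resolvent version as a sufficient condition for $\mathcal R$-boundedness on manifolds with ends; here it is also shown to be necessary.

Proposition 3 is known; see [CDL] and [O, §2]. We include Stein's argument for completeness.

### Results quoted

Besides the Khintchine–Kahane inequality, we use the following scalar estimates. They concern $L$ alone, and none involves $\Gamma$ or $\mathcal R$-boundedness. The proofs in [CO] also rely on them or on more general statements.

**(S) Stein's inequalities.** For a symmetric sub-Markovian semigroup and $1<p<\infty$, the operators

$$
gf=\Big(\int_0^\infty s\,|LP_sf|^2ds\Big)^{1/2},\qquad f^*=\sup_{t>0}|P_tf|
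$$

are bounded on $L^p$. See [St, Chapters III–IV], and [C], [CDMY, §6] for the sub-Markovian case.

**(I) Imaginary powers.** For every $\theta>\theta_p$ we have $\|L^{is}\|_{p\to p}\le Ce^{\theta|s|}$ for all $s\in\mathbb R$ [CD].

**(I′) Imaginary powers under Gaussian bounds.** Under the geometric hypotheses of Theorem 2(3), $\|L^{is}\|_{p\to p}\le C(1+|s|)^\alpha$ for every $\alpha>N|\frac12-\frac1p|$. Indeed, $P_t$ is dominated by $e^{-t\Delta}$, so [DOS, Theorem 3.1] bounds the weak $(1,1)$ norm of $L^{is}$ by $C_\varepsilon(1+|s|)^{N/2+\varepsilon}$. Interpolation with $L^2$ and duality give the claim.

Theorem 1 uses only the bound for $g$.

We set $L^{is}=0$ on $\ker L$. This convention does not affect (I) or (I′): the projection onto $\ker L$ is the strong $L^2$ limit of $P_t$ as $t\to\infty$, so it is contractive on $L^p$.

## 3. Conventions

Using a measurable orthonormal frame, we regard vector fields as $\mathbb C^d$-valued functions. We prove all estimates on $D=L^2\cap L^p$. They extend to $L^p$ by density. The extensions are given by the same formulas, because $\Gamma$ is closed under $L^1_{\rm loc}$ convergence.

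Since $\|\Gamma u\|_2\le\|L^{1/2}u\|_2$, the map $L^{1/2}u\mapsto\Gamma u$ extends to an $L^2$ contraction $U$. Thus

$$
\Gamma=UL^{1/2}. \tag{1}
$$

No $L^p$ bound for $U$ is assumed. By (1) and the spectral theorem, $\|Hf\|_2^2\le\frac12\|f\|_2^2$, and $t\mapsto T_t$ is continuous on $(0,\infty)$ in the $L^2$ operator norm.

For Hilbert-valued functions $F_k$, the Khintchine–Kahane inequality says that $\mathbb E\|\sum r_kF_k\|_p$ is comparable to $\|(F_k)\|_p$, with constants depending only on $p$. So (b) means that

$$
\|(T_{t_k}f_k)\|_p\le C\|(f_k)\|_p\qquad\text{for all } t_k,\ f_k . \tag{2}
$$

Next, let $A$ be a linear map from $D$ to Hilbert-valued functions, with $\|Af\|_p\le a\|f\|_p$. Applying $A$ to $\sum r_kf_k$ gives

$$
\|(Af_k)\|_p\le C_p\,a\,\|(f_k)\|_p . \tag{3}
$$

This applies to every bounded $S_\phi$, since $S_\phi f$ is the pointwise $L^2(dt)$ norm of the linear expression $(\Gamma\phi(tL)f)_{t>0}$.

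## 4. Proof of Theorem 1

For $f\in D$ put

$$
w_r=\Gamma LP_rf,\qquad Kf=\Big(\int_0^\infty r^2|w_r|^2dr\Big)^{1/2}.
$$

Thus $K=S_\phi$ with $\phi(z)=ze^{-z}$. We show that each of (a), (b), (c) is equivalent to the boundedness of $K$ on $L^p$.

**Step 1: if $K$ is bounded, then (a), (b) and (c) hold.**

By (1), $\|\Gamma P_tf\|_2\le t^{-1/2}\|f\|_2$ and $\|w_t\|_2\le t^{-3/2}\|f\|_2$. Also $\partial_t\Gamma P_tf=-w_t$ in $L^2$. Hence

$$
\Gamma P_tf=\int_t^\infty w_r\,dr=\int_1^\infty t\,w_{\lambda t}\,d\lambda .
$$

At almost every point of $M$ these integrals converge absolutely for all $t>0$. They give the version of $\Gamma P_tf$, continuous in $t$, that is used to define $T_*f$.

Apply Cauchy–Schwarz to the first integral, and Minkowski's inequality in $L^2(dt)$ to the second. This gives, pointwise,

$$
T_*f\le Kf,\qquad Hf\le\int_1^\infty\lambda^{-3/2}d\lambda\cdot Kf=2Kf. \tag{4}
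$$

So (a) holds, and (c) follows from (3) applied to $K$. Clearly (c) implies (2), which is (b).

**Step 2: if (a) or (b) holds, then $K$ is bounded.**

Put $v_s=\sqrt s\,LP_sf$, so that $\int_0^\infty|v_s|^2ds=(gf)^2$. The semigroup law gives

$$
(Hv_s)^2=s\int_s^\infty|w_r|^2dr,\qquad T_sv_s=s\,w_{2s}.
$$

Integrating in $s$, we obtain the key identity

$$
\boxed{\;(Kf)^2=2\int_0^\infty(Hv_s)^2\,ds=8\int_0^\infty|T_sv_s|^2\,ds.\;} \tag{5}
$$

In case (a), let $A_su=(\Gamma P_tu)_{t>0}$ for every $s$, so that $|A_su|=Hu$. In case (b), let $A_s=T_s$. By (3) in the first case and (2) in the second,

$$
\|(A_{s_j}u_j)\|_p\le C\|(u_j)\|_p\qquad(s_j>0,\ u_j\in D). \tag{6}
$$

It remains to pass from sums to integrals. Split $[a,b]\subset(0,\infty)$ into intervals $I_j$ of length $h$. Choose $s_j\in I_j$ and put $u_j=h^{-1/2}\int_{I_j}v_s\,ds$. By Cauchy–Schwarz, $\sum_j|u_j|^2\le(gf)^2$. So $u_j\in D$, and the right side of (6) is at most $C\|gf\|_p$.

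Both $A_s$ and $v_s$ are norm continuous in $s$ at the $L^2$ level. So as $h\to0$, the step function equal to $h^{-1/2}A_{s_j}u_j$ on $I_j$ converges in $L^2(M)$ to $A_sv_s$, uniformly for $s\in[a,b]$. Therefore

$$
\sum_j|A_{s_j}u_j|^2\longrightarrow\int_a^b|A_sv_s|^2ds\qquad\text{in }L^1(M).
$$

Apply Fatou's lemma to (6) along an almost everywhere convergent subsequence. Then let $a\to0$ and $b\to\infty$. By (5) and (S),

$$
\|Kf\|_p\le\sqrt8\,C\,\|gf\|_p\le C'\|f\|_p .
$$

Since (c) implies (b), the three conditions are equivalent. ∎

## 5. Proof of Theorem 2

For a bounded continuous function $\phi$ on $(0,\infty)$, put $b_\phi(y)=e^{y/2}\phi(e^y)$ and

$$
\tilde\phi(s)=\int_{\mathbb R}b_\phi(y)e^{-isy}dy .
$$

Call $\phi$ *admissible* if $b_\phi$ and $\tilde\phi$ are integrable. Then $\tilde\phi$ is also continuous, bounded and square integrable.

### The pointwise comparison

Let $\phi$ be admissible. Fourier inversion gives $\sqrt\lambda\,\phi(\lambda)=\frac1{2\pi}\int\tilde\phi(s)\lambda^{is}ds$ for $\lambda>0$. By (1) and the spectral theorem, for $f\in L^2$,

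$$
\sqrt t\,\Gamma\phi(tL)f=\frac1{2\pi}\int_{\mathbb R}t^{is}\,\tilde\phi(s)\,UL^{is}f\,ds .
$$

Since $\|UL^{is}f\|_2\le\|f\|_2$, the function $s\mapsto\tilde\phi(s)(UL^{is}f)(x)$ lies in $L^1\cap L^2(\mathbb R)$ for almost every $x$. Plancherel's theorem in the variable $\log t$ gives

$$
(S_\phi f)^2=\frac1{2\pi}\int_{\mathbb R}|\tilde\phi(s)|^2\,|UL^{is}f|^2ds\qquad\text{a.e. on }M. \tag{7}
$$

Now let $\psi\ne0$ be admissible. Choose an interval $J$ of length $\ell>0$ on which $|\tilde\psi|\ge c>0$. For $n\in\mathbb Z$, the group law and (7) for $\psi$ give

$$
\frac1{2\pi}\int_{J+n\ell}|UL^{is}f|^2ds
=\frac1{2\pi}\int_J|UL^{is}L^{in\ell}f|^2ds
\le c^{-2}\big(S_\psi L^{in\ell}f\big)^2 .
$$

The intervals $J+n\ell$ cover $\mathbb R$. So if $|\tilde\phi|\le a_n$ on $J+n\ell$ for each $n$, then (7) yields

$$
\boxed{\;(S_\phi f)^2\le c^{-2}\sum_{n\in\mathbb Z}a_n^2\,\big(S_\psi L^{in\ell}f\big)^2.\;} \tag{8}
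$$

Suppose that $S_\psi$ is bounded on $L^p$. Given admissible $\phi_k$, let $a_n=\sup_k\sup_{J+n\ell}|\tilde\phi_k|$. Apply (8) to each pair $\phi_k,f_k$ and sum over $k$. Bound the $\ell^2$ norm in $n$ by the $\ell^1$ norm, and apply (3) to each $S_\psi L^{in\ell}$. This gives

$$
\|(S_{\phi_k}f_k)\|_p
\le c^{-1}\sum_na_n\big\|(S_\psi L^{in\ell}f_k)_k\big\|_p
\le C\Big(\sum_na_n\|L^{in\ell}\|_{p\to p}\Big)\|(f_k)\|_p , \tag{9}
$$

with $C$ independent of the $\phi_k$. It remains to check that the series converges.

### Parts 1 and 2

If $\phi\in\mathcal F$, then $b_\phi$ is holomorphic in the strip $\{y+i\eta:|\eta|<\omega\}$, and

$$
|b_\phi(y+i\eta)|\le\|\phi\|_{\mathcal F}\,e^{y/2}(1+e^y)^{-\delta}.
$$

The right side decays exponentially as $y\to\pm\infty$, because $\delta>1/2$. Shift the line of integration in $\tilde\phi(s)$ to height $\eta$, and let $\eta\to-\omega\operatorname{sgn}s$. We get

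$$
|\tilde\phi(s)|\le C_\delta\|\phi\|_{\mathcal F}\,e^{-\omega|s|}.
$$

So every element of $\mathcal F$ is admissible, and $a_n\le Ce^{-\omega\ell|n|}\sup_k\|\phi_k\|_{\mathcal F}$. By (I) with $\theta_p<\theta<\omega$, the series in (9) is at most $C\sup_k\|\phi_k\|_{\mathcal F}$.

Thus, if $S_\psi$ is bounded for one nonzero $\psi\in\mathcal F$, the estimate of part 2 holds. In particular, $S_\phi$ is then bounded for every $\phi\in\mathcal F$. Since $e^{-z}\in\mathcal F$ and its functional is $H$, parts 1 and 2 follow.

### Part 3

Let $\phi\in W^{\sigma,2}$ be supported in $[\frac12,2]$. Then $\|b_\phi\|_{W^{\sigma,2}}\le C\|\phi\|_{W^{\sigma,2}}$, and $b_\phi=\chi b_\phi$ for a fixed $\chi\in C_c^\infty(\mathbb R)$. So $\tilde\phi=\frac1{2\pi}\hat\chi*\tilde\phi$. By Cauchy–Schwarz,

$$
(1+|s|)^\sigma|\tilde\phi(s)|
\le\int_{\mathbb R}(1+|s-r|)^\sigma|\hat\chi(s-r)|\,(1+|r|)^\sigma|\tilde\phi(r)|\,dr
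\le C\|\phi\|_{W^{\sigma,2}} .
$$

As $\sigma>1$, the function $\phi$ is admissible. Use (9) with $\psi(z)=e^{-z}$, and (I′) with $N|\frac12-\frac1p|<\alpha<\sigma-1$. The series is at most

$$
C\sup_k\|\phi_k\|_{W^{\sigma,2}}\sum_n(1+|n|)^{\alpha-\sigma},
$$

and the last sum is finite. ∎

## 6. Proof of Proposition 3

The case $p=2$ was noted after (1), so let $1<p<2$. By sublinearity of $H$ we may assume $0\le f\in D$. Put $u=P_tf$, so that $0\le u\le f^*$.

For $\varepsilon>0$ and $r\ge0$, let $\beta(r)=r(r+\varepsilon)^{p-2}$ and $B(r)=\int_0^r\beta$. Then

$$
0\le B(r)\le r^p/p,\qquad (p-1)(r+\varepsilon)^{p-2}\le\beta'(r)\le\varepsilon^{p-2}.
$$

Since $\beta$ is Lipschitz and $\beta(0)=0$, the function $\beta(u)$ lies in the form domain. For the same reason $\int_MB(u)$ is continuously differentiable in $t>0$, and

$$
-\frac d{dt}\int_MB(u)=\langle Lu,\beta(u)\rangle
=\int_M\big(\beta'(u)|\nabla u|^2+Vu\beta(u)\big)
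\ge(p-1)\int_M(f^*+\varepsilon)^{p-2}|\Gamma u|^2 .
$$

Integrate in $t$, using $0\le\int_MB(u)\le\|f\|_p^p/p$. This gives

$$
\int_M(f^*+\varepsilon)^{p-2}(Hf)^2\le\frac{\|f\|_p^p}{p(p-1)} .
$$

Let $\varepsilon\downarrow0$. Then $Hf=0$ almost everywhere on $\{f^*=0\}$. By Hölder's inequality, monotone convergence and (S),

$$
\|Hf\|_p^2\le\|f^*\|_p^{2-p}\int_{\{f^*>0\}}(f^*)^{p-2}(Hf)^2\le C_p\|f\|_p^2 .\qquad∎
$$
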